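\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\f}{\varphi}
\newcommand{\be}{\beta_{\rm eff}}
\newcommand{\Zt}{Z^{\rm tw}}

\begin{document}
\title{Pressure and Kosterlitz-Thouless Line of the\\
Two Dimensional Coulomb Gas by Elementary Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in one page that the pressure of the Coulomb gas on the periodic
square lattice exists at every temperature and activity. This contains
Falco's theorem on the pressure along the Kosterlitz-Thouless line.
In a separate argument we define the line by a ratio of two partition
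functions, and show that it issues from $\beta=8\pi$.
\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The standard example of a transition driven by the unbinding of defects
is the two dimensional Coulomb gas, a system of charges $\pm1$ with a
logarithmic interaction. According to Berezinskii, \cite{Be}, and
Kosterlitz and Thouless, \cite{KT}, the charges form a plasma when the
inverse temperature $\beta$ is small, and bind into dipoles when it is
large. Dipoles screen only partially, so that at long distances $\beta$
is replaced by an effective value $\be\le\beta$, which depends on the
activity $z$. The analysis of \cite{Ko}, \cite{NK} predicts that the
dipole phase ends where $\be$ reaches $8\pi$. This locus is the
\emph{Kosterlitz-Thouless (KT) line}.

Rigorous work on the thermodynamic limit came first. Penrose and Smith,
\cite{PS}, treated Coulomb systems with Neumann boundary conditions
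through the energy of the electric field. Fr\"ohlich, \cite{Fr},
constructed the pressure of the continuum gas in two dimensions.
Fr\"ohlich and Park, \cite{FP}, obtained the thermodynamic limit at all
temperatures and activities from correlation inequalities. On a torus
the potential itself changes with the volume, and a comparison of
boundary conditions is needed as well; for $P(\phi)_2$ fields this was
carried out by Guerra, Rosen and Simon, \cite{GRS}.

The existence of the dipole phase was proved by Fr\"ohlich and Spencer,
\cite{FS}. Marchetti and Klein, \cite{MK}, and Dimock and Hurd,
\cite{DH}, reached every $\beta>8\pi$ at small activity. Falco,
\cite{Fa1}, then proved that the pressure of the periodic gas exists on
the KT line, by controlling a marginal renormalization group (RG) flow;
in \cite{Fa2} he computed critical exponents there. For the related
discrete Gaussian model, the recent preprint \cite{OA} obtains the value
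$8\pi$ at the transition, again with an RG analysis.

Our aim is a short proof of the main theorem of \cite{Fa1}. We regard the
partition function as a function of the underlying graph, and observe
that one more edge increases it, but by a factor that we can bound
explicitly. The existence of the pressure on the torus follows at once,
at all points of the phase diagram. Cutting into Neumann boxes goes back
to \cite{PS}, and comparing boundary conditions through Gaussian
measures to \cite{GRS}. Here both steps reduce to one lemma on a single
edge, with no correlation inequality, mass or scale decomposition.

The proof of \cite{Fa1} also produces a curve, defined through the RG
flow. For this reason we add an independent second part, which
constructs a line directly from Kosterlitz's criterion. Its main
estimate is of the same kind as the results of \cite{MK}, \cite{DH}, but
the proof needs no expansion in polymers or charge clusters. It uses
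Ginibre's duplicate variables, \cite{Gi}; the Gaussian inequality of
Regev and Stephens-Davidowitz, \cite{RS}, which was applied to height
models in \cite{AHPS} and \cite{OA}; and a form of the spin waves of
\cite{FS}. Comparisons with independent percolation similar to ours
occur in \cite{BV} and \cite{DEG}. All the inequalities that we use are
proved below.

\section{Definitions and Results}

For $n\ge3$ let $\Lambda_n=(\Z/n\Z)^2$ be the discrete torus and $\Delta$
its Laplacian, and write $(f,g)=\sum_xf_xg_x$. A configuration
$\omega\in\Omega_N$ gives a position $x_i$ and a charge $\sigma_i=\pm1$ to
each of $N$ labeled particles. Its charge density is
$\rho_\omega=\sum_i\sigma_i\delta_{x_i}$. The energy of a density $\rho$ is
\begin{equation}\label{ene}
H_{\Lambda_n}(\rho)=\lim_{m\to0}\tfrac12\big(\rho,(m^2-\Delta)^{-1}\rho\big),
\end{equation}
which is $+\infty$ unless $\rho$ is neutral, i.e.\ $\sum_x\rho_x=0$. The
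partition function is
\begin{equation}\label{gf}
Z_{\Lambda_n}(\beta,z)=\sum_{N\ge0}\frac{z^N}{N!}\sum_{\omega\in\Omega_N}
e^{-\beta H_{\Lambda_n}(\rho_\omega)} .
\end{equation}
This is the model of \cite{Fa1}, where $n=L^R$ with $L>1$ odd.

\begin{theorem}\label{main}
For every $\beta>0$ and every $z\in\R$, the following limit exists and is
finite:
\begin{equation}\label{td}
p(\beta,z)=\lim_{n\to\infty}\frac1{\beta n^2}\ln Z_{\Lambda_n}(\beta,z).
\end{equation}
\end{theorem}

Theorem 2.1 of \cite{Fa1} asserts that, for some $\varepsilon>0$ and some
function $\Sigma(z)\ge\Sigma(0)=8\pi$, this limit exists along $n=L^R$
when $|z|\le\varepsilon$ and $\beta=\Sigma(z)$. The function intended
there is the separatrix of the RG flow. Theorem \ref{main} gives the
conclusion for \emph{every} positive function $\Sigma$. In particular it
gives it for that separatrix, and for any other definition of the KT
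line.

One such definition needs only partition functions. Let
$u(x)=2\pi x^1/n$, where $x^1$ is the first coordinate. Let
$\Zt_{\Lambda_n}$ be the sum \eqref{gf} with the extra factor
$e^{i(\rho_\omega,u)}$ in each term; we shall see that
$0<\Zt_{\Lambda_n}\le Z_{\Lambda_n}$. Define $\be\in[0,\beta]$ and
$\Sigma$ by
\begin{gather}
\frac{2\pi^2}{\be(\beta,z)}=\frac{2\pi^2}{\beta}
+\limsup_{n\to\infty}\,\ln\frac{Z_{\Lambda_n}}{\Zt_{\Lambda_n}},\label{beff}\\
\Sigma(z)=\inf\{\beta>0:\ \be(\beta,z)\ge8\pi\}.\label{sig}
\end{gather}
By \eqref{tw} below, the right side of \eqref{beff} is the free energy
needed to twist the sine-Gordon field once around the torus. The left
side is the same quantity for a free field with parameter $\be$.

\begin{theorem}\label{line}
There is $\varepsilon>0$ such that $\Sigma(z)$ is finite for
$|z|\le\varepsilon$, and
\[
\Sigma(z)\ge\Sigma(0)=8\pi,\qquad \lim_{z\to0}\Sigma(z)=8\pi .
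\]
Moreover $\be<8\pi$ for $\beta<\Sigma(z)$, and $\be>8\pi$ for
$\beta>\Sigma(z)$.
\end{theorem}

\noindent{\bf Remark.} We do not recover the asymptotics of the running
couplings found in \cite{Fa1}. Nor do we prove that $\be=8\pi$ on the
curve \eqref{sig}, or that this curve equals the RG separatrix. None of
this is needed for the pressure, which exists on both curves by Theorem
\ref{main}.

\medskip
Only even $N$ contribute to the sums above, so from now on we take
$z\ge0$.

\section{Strategy of the Proof}

\subsection{The pressure}\label{s31}

For a finite graph $G$ with vertex set $V$, define
\begin{equation}\label{var}
D_G(\f)=\sum_{\text{edges }xy}(\f_x-\f_y)^2,\qquad
H_G(\rho)=\sup_{\f\in\R^V}\big[(\rho,\f)-\tfrac12D_G(\f)\big].
\end{equation}
If $G$ is connected, the supremum is
$\frac12(\rho,(-\Delta_G)^{-1}\rho)$ for neutral $\rho$ and $+\infty$
otherwise. Thus \eqref{var} extends \eqref{ene}, and \eqref{gf} defines
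$Z_G$ for every $G$. Let $G+e$ be the graph with one more edge $e$.

\begin{lemma}\label{edge}
\hfill
\begin{enumerate}
\item[a)] $1\le Z_G\le e^{2z|V|}$, and $Z_G$ factorizes over the connected
components of $G$.
\item[b)] $Z_G\le Z_{G+e}$.
\item[c)] If $G$ is connected and the ends of $e$ are joined in $G$ by a
path of $d$ edges, then $Z_{G+e}\le\sqrt{1+d}\;Z_G$.
\end{enumerate}
\end{lemma}

The lemma is proved in Sec.~\ref{s4}. To deduce Theorem \ref{main}, fix
$\ell\ge3$ and let $Q_\ell$ be the $\ell\times\ell$ square grid. Deleting
edges from $\Lambda_n$, we can leave $\lfloor n/\ell\rfloor^2$ disjoint
copies of $Q_\ell$ and some isolated sites. On the other hand,
$\Lambda_\ell$ is obtained from $Q_\ell$ by adding $2\ell$ edges, each of
which closes a row or a column of $\ell-1$ edges. Hence
\[
Z_{\Lambda_n}\ge Z_{Q_\ell}^{\lfloor n/\ell\rfloor^2},\qquad
Z_{\Lambda_\ell}\le\ell^{\,\ell}Z_{Q_\ell}.
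\]
So the numbers $a_n=n^{-2}\ln Z_{\Lambda_n}\in[0,2z]$ satisfy
\[
\liminf_{n\to\infty}a_n\ge a_\ell-\frac{\ln\ell}{\ell}.
\]
Taking the $\limsup$ as $\ell\to\infty$ proves Theorem \ref{main}.\qed

\subsection{The line}

\begin{lemma}\label{mono}
The ratio $\Zt_{\Lambda_n}/Z_{\Lambda_n}$ lies in $(0,1]$ and is
nondecreasing in $\beta$.
\end{lemma}

\begin{lemma}\label{dip}
There is a numerical constant $C$ with the following property. For each
$\beta>8\pi$ there is $z_0>0$ such that $\be(\beta,z)\ge\beta/(1+Cz)$ for
$0\le z\le z_0$.
\end{lemma}

These are proved in Secs.~\ref{s5} and \ref{s6}. Since $\be\le\beta$,
with equality at $z=0$, we have $\Sigma(z)\ge\Sigma(0)=8\pi$. By Lemma
\ref{dip}, any given $\beta>8\pi$ is an upper bound for $\Sigma(z)$ once
$z$ is small. By Lemma \ref{mono} and \eqref{beff}, $\be$ is strictly
increasing in $\beta$ from any point where it is positive. This proves
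Theorem \ref{line}.\qed

\medskip
The idea of Lemma \ref{dip} is to compare the gas with a Gaussian field
that is pinned to $2\pi\Z$ on a sparse random set. When lengths are
multiplied by $M$, an isolated pin can be removed, except with
probability of order $M^{-\beta/4\pi}$. For $\beta>8\pi$ this beats the
$M^2$ possible positions, and the pins die out.

\section{Addition of an Edge}\label{s4}

\begin{proof}[Proof of Lemma \ref{edge}]
In terms of the numbers $N_x^\pm$ of positive and negative particles at
each site,
\[
Z_G=\sum_{N^+,N^-}e^{-\beta H_G(N^+-N^-)}
\prod_{x\in V}\frac{z^{N_x^++N_x^-}}{N_x^+!\,N_x^-!}.
\]
By \eqref{var}, $H_G$ is nonnegative, vanishes at $\rho=0$, is additive
over components, and satisfies $H_{G+e}\le H_G$. This gives a) and b).

For c), consider the fields $\f\in\R^V$ modulo the addition of a constant
in $2\pi\Z$. Let $\E_G$ be the expectation with density proportional to
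$e^{-D_G(\f)/2\beta}$. The mean value of $\f$ is then uniform modulo
$2\pi$, and the rest of $\f$ is an independent Gaussian field of
covariance $\beta(-\Delta_G)^{-1}$. Hence
$\E_G[e^{i(\rho,\f)}]=e^{-\beta H_G(\rho)}$ for integer valued $\rho$,
both sides being zero if $\rho$ is not neutral. Summing over
configurations gives the sine-Gordon formula
\begin{equation}\label{sg}
Z_G=\E_G[F],\qquad F(\f)=\exp\Big(2z\sum_x\cos\f_x\Big)>0 .
\end{equation}
Let $e=xy$ and $Y=\f_x-\f_y$, so that $D_{G+e}=D_G+Y^2$. By
Cauchy-Schwarz along the path, $Y^2\le d\,D_G(\f)$. Therefore the centered
Gaussian variable $Y$ has variance
$v=2\beta H_G(\delta_x-\delta_y)\le\beta d$, and
\[
Z_{G+e}=\frac{\E_G[F\,e^{-Y^2/2\beta}]}{\E_G[e^{-Y^2/2\beta}]}
\le\sqrt{1+v/\beta}\;\E_G[F]\le\sqrt{1+d}\;Z_G.\qedhere
\]
\end{proof}

Theorem \ref{main} is now completely proved. The remaining sections
concern Theorem \ref{line} only.

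\section{Gaussian Inequalities}\label{s5}

From here on $G=\Lambda=\Lambda_n$, and we drop the subscript. Let
$D(\cdot,\cdot)$ be the bilinear form of $D$, and let $\X$ be the group of
fields on $\Lambda$ modulo constants in $2\pi\Z$. As in \eqref{sg},
\begin{equation}\label{sgt}
\Zt=\E_\Lambda[F(\f+u)].
\end{equation}

\subsection{Proof of Lemma \ref{mono}}

We have $\Zt>0$ by \eqref{sgt}, and $\Zt\le Z$ because the terms of
\eqref{gf} are nonnegative. The derivative of $\ln(\Zt/Z)$ in $\beta$ is a
positive multiple of
\[
\int_{\X^2}\big[D(\f)-D(\f')\big]\,e^{-[D(\f)+D(\f')]/2\beta}\,
F(\f+u)F(\f')\,d\f\,d\f' .
\]
Substitute $\f=a+b$, $\f'=a-b$. This is a homomorphism of $\X^2$ onto
itself with finite kernel, so it preserves Haar measure up to a constant.
With a real value of $u_x$ fixed for each $x\in\Lambda$, the integrand
becomes
\[
4D(a,b)\,e^{-[D(a)+D(b)]/\beta}
\exp\Big(4z\sum_x\cos(a_x+\tfrac12u_x)\cos(b_x+\tfrac12u_x)\Big).
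\]
Write $D(a,b)$ as a sum over edges and expand the last exponential. Every
term has the form $h(a)h(b)$ with $h$ real, times a nonnegative
coefficient. So its integral is nonnegative.\qed

\subsection{Winding fields}

Let $\Y=\X\oplus\Z u$ be the group of fields $\f+wu$ on $\Z^2$, with $\f$
periodic. We call the integer $w$ the \emph{winding}. The gradient of such
a field, and its values modulo $2\pi$, are well defined on $\Lambda$.
Hence so are $D$ and $F$, and $D(\f+wu)=D(\f)+4\pi^2w^2$.

For a closed subgroup $S\subset\Y$, let $\mu_S$ be a Haar measure of $S$
multiplied by $e^{-D/2\beta}$. This is a finite measure. For a measure
$\nu$ on $\Y$ put
\[
r(\nu)=\frac{\nu(|w|=1)}{2\,\nu(w=0)},\qquad r(S)=r(\mu_S).
\]
By \eqref{sg}, \eqref{sgt} and the symmetry $\f\to-\f$,
\begin{equation}\label{tw}
r(F\mu_\Y)=e^{-2\pi^2/\beta}\,\Zt/Z .
\end{equation}
The next lemma is a form of the inequality of \cite{RS}. Its proof is in
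Appendix \ref{aA}.

\begin{lemma}\label{rs}
Let $S'\subset S$ be closed subgroups of $\Y$. Let $h\ge0$ be a bounded
continuous function on $S$, invariant under translations by $S'$. Then
\[
(h\mu_S)(|w|=1)\ge2\,r(S')\,(h\mu_S)(w=0).
\]
In particular, $r(S)\ge r(S')$.
\end{lemma}

\subsection{Random pinning}

For $A\subset\Lambda$ let
$S[A]=\{\f\in S:\ \f_x\in2\pi\Z\text{ for all }x\in A\}$.

\begin{lemma}\label{dil}
Let $S\subset\Y$ be a closed subgroup, $I\subset\Lambda$ and $0\le q\le1$.
For $x\in I$ let $F_x>0$ be continuous and $2\pi$-periodic, with
$\min F_x\ge(1-q)\max F_x$. If $A$ contains each site of $I$ independently
with probability $q$, then
\[
r\Big(\prod_{x\in I}F_x(\f_x)\,\mu_S\Big)\ge\E\,r(S[A]).
\]
\end{lemma}

\begin{proof}
Call $\nu$ the measure on the left, and let $m_x=\min F_x$. Then
\[
\nu=\sum_{A\subset I}h_A\,\mu_S,\qquad
h_A=\prod_{x\in A}\big(F_x(\f_x)-m_x\big)\prod_{x\in I\setminus A}m_x .
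\]
Since $h_A$ is invariant under $S[A]$, Lemma \ref{rs} gives
\[
r(\nu)\ge\sum_AP(A)\,r(S[A]),\qquad
P(A)=\frac{(h_A\mu_S)(w=0)}{\nu(w=0)} .
\]
To sample from $P$, first draw $\f$ from $\nu$ conditioned on $w=0$. Then
include each $x\in I$ independently with probability
$1-m_x/F_x(\f_x)\le q$. Thus $P$ is stochastically dominated by the
product law of density $q$. Finally, $r(S[A])$ decreases in $A$ by Lemma
\ref{rs}.
\end{proof}

\section{Multiscale Analysis}\label{s6}

Fix $\beta>8\pi$. Let $M\ge200$ be an integer, to be chosen large
depending on $\beta$, and set
\[
\ell_k=M^k,\qquad q=8e^{C_1\beta}M^{-\beta/4\pi},
\]
where $C_1$ is the numerical constant in \eqref{cap}. We assume $q\le1$,
$z\le1/4$ and $n\ge10$. Let $K$ be the largest integer with
$10\ell_K\le n$. Distances are Euclidean, and $B(x,t)$ is the closed disc
of radius $t$ on the torus $\R^2/n\Z^2$. The letter $C$ stands for
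numerical constants, independent of $n,k,M,\beta,z$.

\subsection{Definition of the pins}

Fix an ordering of $\Lambda$. Let $A_0$ contain each site independently
with probability $4z$. Attach to each site and each scale $k$ an
independent coin with success probability $q$. Given $A_0,\dots,A_k$ with
$k<K$, put
\[
\xi_k(x)=\sum_{j<k}4^{j+1}\,\mathbf 1\{A_j\cap B(x,50\ell_j)\ne\emptyset\},
\]
a formula that we also use for $k=K$. Classify the points of $A_k$ as
follows.
\begin{itemize}
\item $c\in A_k$ is a \emph{center} if the set $A_k\cap B(c,3\ell_{k+1})$
lies in $B(c,20\ell_k)$ and has $c$ as its first element. The set of
centers is $\CC_k$.
\item $a\in A_k$ is \emph{crowded} if no center is within distance
$20\ell_k$ of it.
\item A center $c$ is \emph{bad} if the sum of $\xi_k(x)$ over the sites
with $20\ell_k\le|x-c|\le\ell_{k+1}$ exceeds $\ell_k^2$. Otherwise it is
\emph{good}.
\end{itemize}
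Then $A_{k+1}$ consists of the crowded points, the bad centers, and the
good centers whose coin of scale $k$ succeeds. By definition, a center is
at distance more than $3\ell_{k+1}$ from every other center and from every
crowded point.

A field is \emph{flat} on a disc if it is constant on the sites of the
disc, and \emph{grounded} if that constant is in $2\pi\Z$. Let
$S_k\subset\Y$ be the group of the fields that are
\[
\text{flat on }B(c,21\ell_j)\ \ (j<k,\ c\in\CC_j),\qquad
\text{grounded on }B(a,\ell_k)\ \ (a\in A_k).
\]
We have $e^{-4z}\ge1-4z$ and $S_0\subset\Y[A_0]$. So Lemmas \ref{dil} and
\ref{rs} give
\begin{equation}\label{start}
r(F\mu_\Y)\ge\E\,r(S_0).
\end{equation}

\subsection{Flat test functions}

We obtain flat fields by contracting discs to points. Lift $\CC_j$
periodically to the plane; the discs $B(c,44\ell_j)$, $c\in\CC_j$, are
disjoint. Let $T_j$ be the identity outside them, and inside let
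\[
T_j(c+te)=c+2\max(t-22\ell_j,0)\,e\qquad(|e|=1,\ 0\le t\le44\ell_j).
\]
This map is $2$-Lipschitz and moves points by at most $22\ell_j$. Put
$\Phi_k=T_{k-1}\circ\dots\circ T_0$, with $\Phi_0$ the identity. It
commutes with translations by $n\Z^2$.

\begin{lemma}\label{phi}
$\Phi_k$ moves points by at most $\ell_k$, and is constant on
$B(c,21\ell_j)$ for $j<k$, $c\in\CC_j$. If $f:\R^2\to\R$ has Lipschitz
constant $\kappa$, then for every edge $xy$
\begin{equation}\label{lip}
\big(f(\Phi_kx)-f(\Phi_ky)\big)^2\le\big(f(x)-f(y)\big)^2+\kappa^2\xi_k(x).
\end{equation}
\end{lemma}

\begin{proof}
The displacement is at most $22\sum_{j<k}\ell_j\le\ell_k$. Hence $\Phi_j$
maps $B(c,21\ell_j)$ into $B(c,22\ell_j)$, which $T_j$ maps to $c$.

If the $j$-th term of $\xi_k(x)$ vanishes, then $\Phi_jx$ and $\Phi_jy$ are
farther than $48\ell_j$ from $\CC_j$, so $T_j$ fixes them. Thus $\Phi_k$
fixes $x$ and $y$ when $\xi_k(x)=0$. Otherwise let $J$ be the largest
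index of a nonzero term. Then
$|\Phi_kx-\Phi_ky|^2=|\Phi_{J+1}x-\Phi_{J+1}y|^2\le4^{J+1}\le\xi_k(x)$.
\end{proof}

Let $c\in\CC_k$ be a good center and $\lambda=\ln(M/44)\ge1$. Define on the
torus
\[
f_c(x)=\frac1\lambda\ln\frac{\ell_{k+1}}{2|x-c|}
\qquad\text{for }22\ell_k\le|x-c|\le\tfrac12\ell_{k+1},
\]
with $f_c=1$ inside this annulus and $f_c=0$ outside it. Put
$g_c=f_c\circ\Phi_k$. By Lemma \ref{phi}, $g_c$ is flat on all the discs
$B(c',21\ell_j)$ with $j<k$, $c'\in\CC_j$. It equals $1$ on
$B(c,21\ell_k)$ and vanishes outside $B(c,\frac12\ell_{k+1}+\ell_k)$. So
the edges on which it varies have both ends in
$\{20\ell_k\le|x-c|\le\ell_{k+1}\}$.

In Appendix \ref{aB} we check that $D(f_c)\le(2\pi\lambda+C)/\lambda^2$.
The Lipschitz constant of $f_c$ is at most $1/(\lambda\ell_k)$, and $c$ is
good. Hence \eqref{lip} gives $D(g_c)\le D(f_c)+2/\lambda^2$. Using
$\lambda^2/(2\pi\lambda+C)\ge(2\pi\lambda-C)/4\pi^2$, we find a numerical
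constant $C_1$ such that
\begin{equation}\label{cap}
\frac1{2D(g_c)}\ge\frac{\ln M}{4\pi}-C_1,\qquad\text{that is,}\qquad
\tau_c:=e^{-\beta/2D(g_c)}\le\frac q8 .
\end{equation}

\subsection{Change of scale}

\begin{lemma}\label{step}
For $k<K$, $\ r(S_k)\ge\E\,[\,r(S_{k+1})\mid A_0,\dots,A_k\,]$.
\end{lemma}

\begin{proof}
Let $I$ be the set of good centers. Let $S$ be the group of fields that
are flat on $B(c,21\ell_j)$ for $j\le k$, $c\in\CC_j$, and grounded on
$B(a,\ell_{k+1})$ for every crowded point and every bad center $a$. A
point of $A_k$ is either crowded or within $20\ell_k$ of a center. Hence
$S[I]\subset S_k$, and $r(S_k)\ge r(S[I])$.

By the separation of the centers, $\R g_c\subset S$ for $c\in I$, and
these functions are orthogonal for $D$. Let
$S^\perp=\{\f\in S:\ D(\f,g_c)=0\ \text{for all }c\in I\}$. Every $\f\in S$
decomposes uniquely as
\[
\f=\f^\perp+\sum_{c\in I}s_cg_c,\qquad
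\f^\perp\in S^\perp,\qquad s_c=\frac{D(\f,g_c)}{D(g_c)} .
\]
The fields $\f$ and $\f^\perp$ have the same winding, and
\[
D(\f)=D(\f^\perp)+\sum_{c\in I}s_c^2D(g_c),\qquad \f_c=\f^\perp_c+s_c .
\]
On $S[I]$ each $s_c$ ranges over $2\pi\Z-\f_c^\perp$. Summing over these
values gives
\[
r(S[I])=r\Big(\prod_{c\in I}F_c(\f_c)\,\mu_{S^\perp}\Big),\qquad
F_c(\theta)=\sum_{m\in\Z}e^{-D(g_c)(2\pi m-\theta)^2/2\beta}.
\]
By Poisson summation, $F_c$ is proportional to
$1+2\sum_{m\ge1}\tau_c^{m^2}\cos m\theta$. This differs from $1$ by at most
$3\tau_c$, so $\min F_c\ge(1-q)\max F_c$ by \eqref{cap}. Lemma \ref{dil}
now yields
\[
r(S[I])\ge\E\,[\,r(S^\perp[A])\mid A_0,\dots,A_k\,],\qquad A=A_{k+1}\cap I .
\]

Finally let $S'=S^\perp[A]\oplus\bigoplus_{c\in I}\R g_c$. The added
summands are orthogonal to $S^\perp$ and have no winding, so
$r(S')=r(S^\perp[A])$. We claim that $S_{k+1}\subset S'$. Indeed, if
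$\f\in S_{k+1}$ then $\f\in S$, and for $c\in A$ it is grounded on
$B(c,\ell_{k+1})$. Hence $s_c=0$ and $\f_c^\perp=\f_c\in2\pi\Z$. Therefore
$r(S^\perp[A])\ge r(S_{k+1})$.
\end{proof}

\subsection{Extinction of the pins}

Let $\mathcal E_k(x)$ be the event $A_k\cap B(x,\ell_k)\neq\emptyset$, and
let $p_k$ be its maximal probability over $x\in\Lambda$. For $t\ge1$, the
sites of a disc of radius $t\ell_k$ can be covered by $Ct^2$ discs
$B(y,\ell_k)$ with $y\in\Lambda$. In particular
\begin{equation}\label{xi}
\E\,\xi_k(x)\le C\sum_{j<k}4^jp_j .
\end{equation}

\begin{lemma}\label{ext}
If $M$ is large and then $z$ is small, $p_k\le20z\,8^{-k}$ for all $k\le K$.
\end{lemma}

\begin{proof}
Whether $a\in A_{k+1}$ is decided by a coin at $a$ and by the parts of
$A_0,\dots,A_k$ in $B(a,4\ell_{k+1})$. By induction, the event $a\in A_k$
depends only on the independent variables attached to the sites of
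$B(a,5\ell_k)$. So $\mathcal E_k(y)$ depends only on those in
$B(y,6\ell_k)$, and $\xi_k(y)$ only on those in $B(y,\ell_k)$.

Cover $B(x,5\ell_{k+1})$ by $CM^2$ discs $B(y,\ell_k)$. If
$\mathcal E_{k+1}(x)$ occurs, one of three things happens.

\emph{There is a crowded point $a\in B(x,\ell_{k+1})$.} Then
$A_k\cap B(a,4\ell_{k+1})$ has diameter larger than $20\ell_k$; otherwise
its first element would be a center within $20\ell_k$ of $a$. So
$\mathcal E_k(y)$ and $\mathcal E_k(y')$ occur for two covering discs with
$|y-y'|>18\ell_k$. These events are independent, and the total probability
is at most $CM^4p_k^2$.

\emph{A covering disc $B(y,\ell_k)$ contains a bad center.} Then
$\mathcal E_k(y)$ occurs, and the sum of $\xi_k(x')$ over
$19\ell_k\le|x'-y|\le2\ell_{k+1}$ exceeds $\ell_k^2$. These two events are
independent. By Markov's inequality and \eqref{xi}, the total probability
is at most $CM^4p_k\sum_{j<k}4^jp_j$.

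\emph{A covering disc contains a center whose coin succeeds.} Each disc
contains at most one center, and the coins of scale $k$ are independent of
$A_k$. The total probability is at most $CM^2q\,p_k$.

Altogether,
\[
p_{k+1}\le C\,p_k\Big(M^2q+M^4\sum_{j\le k}4^jp_j\Big),\qquad p_0\le20z .
\]
Since $\beta>8\pi$, we can choose $M$ so that $CM^2q\le1/16$. Then take $z$
so small that $40\,CM^4z\le1/16$. The claim follows by induction.
\end{proof}

\subsection{Proof of Lemma \ref{dip}}

The field $t=u\circ\Phi_K$ has winding one. The Lipschitz constant of $u$
is $2\pi/n$, so \eqref{lip}, \eqref{xi} and Lemma \ref{ext} give
\[
\E\,D(t)\le4\pi^2+2\Big(\frac{2\pi}n\Big)^2\sum_{x\in\Lambda}\E\,\xi_K(x)
\le4\pi^2(1+Cz).
\]
If $A_K=\emptyset$, then $t\in S_K$ by Lemma \ref{phi}, and therefore
$r(S_K)\ge r(\Z t)=e^{-D(t)/2\beta}$. Since $n<10M\ell_K$, the probability
that $A_K\ne\emptyset$ is at most $CM^2p_K$. By \eqref{tw}, \eqref{start},
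Lemma \ref{step} and Jensen's inequality,
\[
e^{-2\pi^2/\beta}\,\frac{\Zt}{Z}\ \ge\ \E\,r(S_K)\ \ge\
e^{-2\pi^2(1+Cz)/\beta}-CM^2p_K .
\]
As $n\to\infty$ we have $K\to\infty$ and $p_K\to0$. By \eqref{beff},
$\be\ge\beta/(1+Cz)$.\qed

\appendix
\section{Proof of Lemma \ref{rs}}\label{aA}

The first step follows the argument of \cite{RS}. Let $U=S'\cap\X$, and for
$s\in\Y$ define
\[
\Theta(s)=\int_Ue^{-D(s+a)/2\beta}\,da .
\]
The group $U$ is a product of a vector space, a torus and a finitely
generated discrete group. So $2U$ is open and of finite index in $U$. The
map $(a,b)\mapsto(a+b,a-b)$ has finite kernel, and sends $U^2$ onto the
open subgroup of the pairs that are congruent modulo $2U$. It therefore
carries Haar measure to a constant $\gamma>0$ times Haar measure. By the
parallelogram law for $D$,
\[
\Theta(s)\Theta(t)=\gamma\sum_{d\in U/2U}\theta_d(s+t)\,\theta_d(s-t),\qquad
\theta_d(s)=\int_de^{-D(s+a)/4\beta}\,da .
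\]
The case $t=0$ reads $\gamma\sum_d\theta_d(s)^2=\Theta(s)\Theta(0)$. Hence
$2xy\le x^2+y^2$ gives
\begin{equation}\label{th}
2\,\Theta(s)\Theta(t)\le\Theta(0)\big[\Theta(s+t)+\Theta(s-t)\big].
\end{equation}

If $S'$ has no element of winding one, then $r(S')=0$ and the lemma is
trivial. Otherwise let $t$ be such an element, so that
$r(S')=\Theta(t)/\Theta(0)$. The fields of winding $j$ in $S$ form the set
$(S\cap\X)+jt$. Integrating first along the cosets of $U$, and using the
invariance of $h$, we get
\[
(h\mu_S)(w=j)=\int_{(S\cap\X)/U}h(s)\,\Theta(s+jt)\,ds
\]
for a Haar measure $ds$ that does not depend on $j$. Now apply \eqref{th}
under the integral.\qed

\section{Energy of the Logarithm}\label{aB}

Take $c=0$. For $i=1,2$, the difference $f_c(x+e_i)-f_c(x)$ vanishes
unless $21\ell_k\le|x|\le\ell_{k+1}$. Almost everywhere on the edge we have
$|\partial_if_c(y)|\le|y^i|/(\lambda|y|^2)$, and so
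\[
|f_c(x+e_i)-f_c(x)|\le\frac1\lambda\Big(\frac{|x^i|}{|x|^2}+\frac C{|x|^2}\Big).
\]
Square, sum over $i$ and $x$, and compare the sum with an integral:
\[
\lambda^2D(f_c)\le\sum_{21\ell_k\le|x|\le\ell_{k+1}}
\Big(\frac1{|x|^2}+\frac C{|x|^3}\Big)\le2\pi\ln M+C\le2\pi\lambda+C .
\]

\end{document}
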